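\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ur}{\underline{\mathbf{R}}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of border rank greater than $2.02m$]
{Folding the haystack: a short proof that explicit tensors in
$\BC^m\ot\BC^m\ot\BC^m$ have border rank greater than $2.02m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Border rank, Tight tensors, Border substitution, Koszul flattenings}

\begin{document}

\begin{abstract}
Landsberg and Micha{\l}ek found explicit tight tensors in
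$\BC^m\ot\BC^m\ot\BC^m$ of border rank at least $(2+\ep)m$, for $\ep<\frac1{42}$
and $m$ large. We give a short proof of their theorem, with no case distinctions.
The same proof replaces $2+\ep$ by any constant less than $\frac52$.
\end{abstract}

\maketitle

\section{Introduction}

Most tensors are complicated, yet it is hard to name one that provably is. This is an
instance of the problem of finding {\it hay in a haystack}, and here the measure of
complexity is border rank.

Let $A,B,C$ be finite-dimensional vector spaces over $\BC$. The {\it rank} of
$T\in A\ot B\ot C$ is the least number of terms $a\ot b\ot c$ that add up to $T$. Its
{\it border rank} $\ur(T)$ is the least $r$ for which $T$ can be approximated
arbitrarily well by tensors of rank at most $r$. Border rank cannot increase when we
apply linear maps to the factors, or when we pass to a limit.

A general tensor in $\BC^m\ot\BC^m\ot\BC^m$ has border rank about $m^2/3$
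\cite{Lick}. For specific tensors, the bounds of Landsberg \cite{L15} and of Derksen and
Makam \cite{DM} stop just short of $2m$. Landsberg and Micha{\l}ek \cite{LM} passed $2m$
using the following family. Put $m=2k+1$, give $A,B,C$ bases $(a_i),(b_i),(c_i)$ indexed by
$-k\le i\le k$, and set
\begin{equation}\label{Tk}
T_k=\sum_{|i|,\,|j|,\,|i+j|\le k}p_{ij}\,a_i\ot b_j\ot c_{-i-j}.
\end{equation}

\begin{theorem}[Landsberg--Micha{\l}ek]\label{LMthm}
If $0<\ep<\frac1{42}$ and
\[
k\ge k_0(\ep):=\frac{37044\ep^3-82908\ep^2-983829\ep+364175}{(1-42\ep)^3},
\]
then $\ur(T_k)\ge(2+\ep)m$ for a choice of the $p_{ij}$ that is explicit in the sense of
Definition~\ref{explicitdef}.
\end{theorem}

We prove a stronger statement. For Theorem~\ref{LMthm} the reader may take $d=2$ and
$D=20$ throughout.

\begin{theorem}\label{mainthm}
Fix an integer $d\ge1$ and put $D=2\binom{2d+1}{d}$. Label the pairs $(i,j)$ in \eqref{Tk},
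in lexicographic order, by the consecutive primes $\pi_{ij}=2,3,5,\dots,P$, and set
\begin{equation}\label{pij}
p_{ij}=\pi_{ij}^{\,L},\qquad\text{where } L=P^D.
\end{equation}
Then the sequence $(T_k)$ is explicit, and for every $k>9^d$,
\[
\ur(T_k)\ge\Big(5-\frac2{d+1}\Big)k-9^d-1.
\]
In particular, for $d=2$ we have $\ur(T_k)\ge\frac{13}3k-82$, which exceeds
$(2+\frac1{42})m$ as soon as $k\ge295$.
\end{theorem}

For large $d$ the bound is $(\frac52-\delta)m-O_\delta(1)$ with $\delta>0$ as small as we
like. Padding with zeros handles even $m$. The coefficients may also be taken to have
$O(\log m)$ bits, see Remark~\ref{small}.

The plan of the proof is that of \cite{LM}: remove slices of $T_k$ by border substitution,
then apply a Koszul flattening to what remains. We have no control over which slices are
removed, and the slices far from the main diagonal have small rank. In \cite{LM} this leads
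to a stopping rule, three cases, two separate rank estimates and two kinds of coefficients.
The new step here is to {\it fold} the tensor, by adding the slices whose indices differ by
$k$. Every such sum contains two cyclic shifts of size $k$, so it no longer matters where the
surviving slices lie. The Koszul flattening then splits into $k$ small blocks, and one
perfect matching argument shows that all of them are invertible.

The closest later work is that of Lovitz \cite{Lov}, who obtains $3m-11m^{3/4}$ by the same
two methods. That bound is asymptotically stronger than ours, but it concerns different tensors,
which have a support like \eqref{Tk} only at the level of blocks. Its proof has to treat
arbitrary subspaces of slices, by a filtration and a block triangular submatrix. It also uses
a general position lemma and a count of the zeros of a polynomial determinant. None of these
steps is needed below.

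Several smaller ideas are borrowed. Primes as coefficients, and the splitting of the flattening
into small blocks, occur in \cite{LM}. Tensors with two diagonal blocks occur in \cite{L15,DM},
and Derksen and Makam \cite{DM} prove a Koszul determinant nonzero by singling out one term of
its expansion. We include proofs of the two standard lower bound methods. The only
results we quote without proof are K\H{o}nig's matching theorem and Chebyshev's bound on primes.

\section{Background}

The three indices in each term of \eqref{Tk} add up to zero, so $T_k$ is {\it tight} in the
sense of Strassen \cite{Str91}; this particular support comes from \cite{CGLVW}. Write
\[
T_k=\sum_{i=-k}^k a_i\ot X_i,\qquad X_i=\sum_j p_{ij}\,b_j\ot c_{-i-j}.
\]
For $I\subseteq\{-k,\dots,k\}$, let $A_I$ be the span of the $a_i$ with $i\in I$, and let
$T_I=\sum_{i\in I}a_i\ot X_i$. The border substitution method \cite{BL,LM17} takes the
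following form for these tensors (compare \cite[\S2]{LM}).

\begin{lemma}\label{subst}
If $T_I\ne0$, then $\ur(T_I)\ge1+\ur(T_{I\setminus\{i\}})$ for some $i\in I$.
\end{lemma}

\begin{proof}
Let $r=\ur(T_I)\ge1$. Write $T_I=\lim Z_n$, where $Z_n\in A_I\ot B\ot C$ is a sum of $r$ terms,
the first being $u_n\ot v_n\ot w_n$ with $u_n$ a unit vector. After passing to a
subsequence, $u_n\to u=\sum_{h\in I}\lambda_ha_h\ne0$. Let $i$ be the least index with
$\lambda_i\ne0$. For large $n$, the projection $A_I\to A_{I\setminus\{i\}}$ along $u_n$ is defined
and kills the first term of $Z_n$. These projections converge to the projection along $u$.
Hence the image of $T_I$ under the latter, namely
\[
T_{I\setminus\{i\}}-\sum_{h\in I,\ h>i}\frac{\lambda_h}{\lambda_i}\,a_h\ot X_i,
\]
has border rank at most $r-1$. Now multiply each $a_s,b_s,c_s$ by $t^s$. This fixes
$T_{I\setminus\{i\}}$ and multiplies $a_h\ot X_i$ by $t^{h-i}$. Letting $t\to0$ gives
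$\ur(T_{I\setminus\{i\}})\le r-1$.
\end{proof}

\section{Explicit tensors}

We use the notion of explicitness of \cite{LM}.

\begin{definition}\label{explicitdef}
A sequence of integer tensors in $\BC^m\ot\BC^m\ot\BC^m$ is {\it explicit} if a
deterministic algorithm writes out all their entries, in binary, in time polynomial in $m$.
\end{definition}

\begin{lemma}\label{numbers}
For fixed $d$, the assignment \eqref{pij} is explicit. Moreover, for every nonempty collection
$\mathcal J$ of distinct $D$-element sets of pairs $(i,j)$, and every choice of signs,
\[
\sum_{J\in\mathcal J}\pm\prod_{(i,j)\in J}p_{ij}\ne0.
\]
\end{lemma}

\begin{proof}
By Chebyshev's bound, the $n$-th prime is $O(n\log n)$ \cite[Theorem 9]{HW}. We use at most
$m^2$ primes, so $P=O(m^3)$ and $L=O(m^{3D})$. Thus the $p_{ij}$ have polynomially many bits,
and can be found in polynomial time by sieving and multiplying.

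The term indexed by $J$ has absolute value $N_J^L$, where $N_J=\prod_{(i,j)\in J}\pi_{ij}\le L$.
The integers $N_J$ are distinct by unique factorization. If $N_J<N_{J'}$, then
$(N_{J'}/N_J)^L\ge(1+1/L)^L\ge2$. So in absolute value each term is at least twice the next
smaller one, and the largest exceeds the sum of all the others.
\end{proof}

\section{Outline of the proof}

In this section we deduce both theorems from Lemma~\ref{folded}, which is proved in
\S\ref{foldsect}.

\medskip\noindent{\bf Set up}: Let $W=\{-k,\dots,k-1\}$, and call $\{-k,\dots,-1\}$ and
$\{0,\dots,k-1\}$ its two {\it halves}. Each class $r\in\BZ/k$ has exactly one representative in
each half. Define the {\it folded slice}
\[
Y_r=\sum_{i\in W,\ i\equiv r}X_i .
\]
For $R\subseteq\BZ/k$, let $E$ be a vector space with basis $(e_r)_{r\in R}$, and put
\[
U_R=\sum_{r\in R}e_r\ot Y_r\in E\ot B\ot C.
\]
For $S\subseteq R$, write $\sigma(S)\in\BZ/k$ for the sum of the elements of $S$. As usual, $R$ is
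called {\it dissociated} if $\sigma$ takes different values on different subsets of $R$.

\begin{lemma}\label{folded}
If $R$ is dissociated and $|R|=2d+1$, then $\ur(U_R)\ge\frac{2d+1}{d+1}\cdot2k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Explicitness is part of Lemma~\ref{numbers}. Put $q=k-9^d-1$. The tensor $T_W$ is a projection
of $T_k$, and all its $2k$ slices are nonzero. Applying Lemma~\ref{subst} $q$ times, we obtain
$I\subseteq W$ with $|W\setminus I|=q$ and
\[
\ur(T_k)\ge q+\ur(T_I).
\]
At least $k-q=9^d+1$ classes of $\BZ/k$ still have both their representatives in $I$. Choose $2d+1$
of these classes one after another, each time avoiding all combinations of the earlier choices with
coefficients in $\{0,\pm1\}$. This is possible because there are at most $3^{2d}=9^d$ such
combinations. The resulting set $R$ is dissociated.

Map $A_I$ to $E$ by sending $a_i$ to $e_r$ if $i\equiv r\in R$, and to $0$ otherwise. This takes
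$T_I$ to $U_R$. By Lemma~\ref{folded},
\[
\ur(T_k)\ge q+\ur(U_R)\ge k-9^d-1+\frac{2d+1}{d+1}\cdot2k=\Big(5-\frac2{d+1}\Big)k-9^d-1.
\]
Finally, $\frac{13}3k-82-(2+\frac1{42})(2k+1)=\frac27k-84-\frac1{42}$ is positive for $k\ge295$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LMthm}]
For $0<\ep<\frac1{42}$, the denominator of $k_0(\ep)$ lies in $(0,1)$, and the numerator exceeds
$364175-\frac{983829}{42}-\frac{82908}{42^2}>340000$. So $k\ge k_0(\ep)$ implies $k\ge295$, and
Theorem~\ref{mainthm} with $d=2$ applies.
\end{proof}

\section{Koszul flattenings}

\subsection{Definition}
Let $\dim E=2d+1$ and $U=\sum_re_r\ot Y_r\in E\ot B\ot C$, and regard each $Y_r$ as a map $B^*\to C$.
The {\it Koszul flattening} of $U$, introduced by Landsberg and Ottaviani \cite{LO}, is
\[
U^{\wedge d}:\Lambda^dE\ot B^*\to\Lambda^{d+1}E\ot C,\qquad
\omega\ot\beta\mapsto\sum_r(e_r\wedge\omega)\ot Y_r(\beta).
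\]
It depends linearly on $U$. For a nonzero $U=e\ot b\ot c$, it is the tensor product of the map
$\omega\mapsto e\wedge\omega$, of rank $\binom{2d}d$, with a map of rank one. Matrix rank is
subadditive and cannot increase in a limit, so for all $U$,
\begin{equation}\label{koszul}
\rank U^{\wedge d}\le\binom{2d}d\,\ur(U).
\end{equation}

\subsection{Border rank lower bounds for folded tensors}\label{foldsect}
For $x,y\in W$, the coefficient of $b_x\ot c_{-y}$ in $Y_r$ is $p_{y-x,x}$ if $y-x\in W$ and
$y-x\equiv r$, and is zero otherwise. When $x$ and $y$ lie in the same half, the condition
$y-x\in W$ is automatic. For example, here are the nonzero entries for $k=3$ and $r=1$, in row $y$
and column $x$, with the two cyclic shifts marked by $\bullet$:
\[
\left(\begin{array}{ccc|ccc}
0&0&\bullet&0&0&0\\
\bullet&0&0&\circ&0&0\\
0&\bullet&0&0&\circ&0\\ \hline
0&0&\circ&0&0&\bullet\\
0&0&0&\bullet&0&0\\
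0&0&0&0&\bullet&0
\end{array}\right).
\]

\begin{proof}[Proof of Lemma~\ref{folded}]
For $S\subseteq R$, let $e_S$ be the wedge product of the $e_r$, $r\in S$, in a fixed order.
Let $M$ be the submatrix of $U_R^{\wedge d}$ whose columns $(S,x)$ correspond to $e_S\ot b_x^*$ and
whose rows $(S',y)$ correspond to $e_{S'}\ot c_{-y}$, where $|S|=d$, $|S'|=d+1$ and $x,y\in W$.
The entry in row $(S',y)$ and column $(S,x)$ is
\[
\pm p_{y-x,x}\quad\text{if $y-x\in W$ and $S'=S\cup\{r\}$ with $r\equiv y-x$,}
\]
and zero otherwise.

Give the column $(S,x)$ the weight $x-\sigma(S)\in\BZ/k$, and the row $(S',y)$ the weight
$y-\sigma(S')\in\BZ/k$. A nonzero entry has equal row and column weights, so $M$ is a direct
sum of $k$ blocks $M_w$, $w\in\BZ/k$. Given $w$, each $S$ allows exactly two values of $x$, and each
$S'$ exactly two values of $y$. Hence $M_w$ is a $D\times D$ matrix. It has two further properties.

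\smallskip
(a) {\it Each coefficient $p_{ij}$ occurs at most once in $M_w$.} The pair $(i,j)$ determines $x=j$ and
$y=i+j$, and thus $\sigma(S)=x-w$ and $\sigma(S')=y-w$. As $R$ is dissociated, these determine $S$ and $S'$.

\smallskip
(b) {\it The Leibniz expansion of $\det M_w$ has a nonzero term.} Consider only the nonzero entries for which
$x$ and $y$ lie in the same half. The column $(S,x)$ contains exactly $d+1$ of them, one for each
$r\in R\setminus S$. The row $(S',y)$ also contains exactly $d+1$, one for each $r\in S'$. These entries are therefore
the edges of a regular bipartite graph on the rows and columns of $M_w$. By K\H{o}nig's theorem \cite{Kon},
a finite regular bipartite graph of positive degree has a perfect matching, and such a matching is a nonzero term.

\smallskip
By (a) and (b), $\det M_w$ is a nonempty signed sum of products of the $p_{ij}$ over distinct $D$-element sets
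of pairs $(i,j)$. It is nonzero by Lemma~\ref{numbers}. Thus $\rank M=kD$, and \eqref{koszul} gives
\[
\ur(U_R)\ge\frac{kD}{\binom{2d}d}=\frac{2d+1}{d+1}\cdot2k.\qedhere
\]
\end{proof}

\begin{remark}\label{small}
The closed formula \eqref{pij} can be traded for small coefficients. The lower bound uses only that the
$p_{ij}$ and the determinants $\det M_w$ are nonzero. As $R$ and $w$ vary, there are at most $k^{2d+2}$ such
determinants. By (a) and (b), each is a nonzero polynomial in the $p_{ij}$, with at most $D!$ terms and of degree
at most one in each variable. Assign values to the variables one at a time. At each step, each of these
polynomials becomes identically zero for at most one value, so some value in $\{1,\dots,k^{2d+2}+1\}$ keeps them
all nonzero. Taking the least such value gives, in polynomial time, positive coefficients of
$O(\log m)$ bits that satisfy the bound of Theorem~\ref{mainthm}.
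\end{remark}

\end{document}
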